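\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}

\title{Birational rigidity of moduli spaces of parabolic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Fano moduli space of rank two parabolic bundles on the line is birationally superrigid with respect to the group of elementary transformations in every dimension $n\geqslant 4$. This gives maximal finite subgroups $(\ZZ/2)^{n+2}$ of the Cremona group of rank $n$.
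\end{abstract}

\maketitle

The ground field is $\CC$.

\section{Introduction.}
\label{section:intro}

A faithful action of a finite group $G$ on a rational variety of dimension $n$ defines a conjugacy class of subgroups in the Cremona group $\mathrm{Bir}(\PP^n)$. The Minimal Model Program represents this class by a $G$-Mori fibre space, usually in many different ways. The best situation is the following one.

\begin{definition}
Let $X$ be a Fano variety with terminal singularities, and let $G\subset\mathrm{Aut}(X)$ be a finite subgroup such that $\mathrm{Cl}(X)^G$ has rank $1$. Then $X$ is $G$-birationally superrigid if every $G$-equivariant birational map from $X$ to the total space of a $G$-Mori fibre space is an isomorphism.
\end{definition}

This property is well understood for surfaces (see \cite{DI09}), and it is known for many rational threefolds. Much less is known about rational varieties of higher dimension; see \cite{CMS26} for the case of projective spaces. We study a classical series of rational Fano varieties with an action of an abelian group.

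Put $N=n+3$, where $n\geqslant 2$, and fix distinct points $p_1,\ldots,p_N\in\PP^1$. By a parabolic bundle we mean a vector bundle $E$ on $\PP^1$ of rank $2$ and degree $0$ together with lines $\ell_i\subset E_{p_i}$. For a line subbundle $M\subset E$, put $S(M)=\{i\mid M_{p_i}=\ell_i\}$. The parabolic bundle is semistable if
\begin{equation}
\label{equation:stability}
2\deg(M)+\big|S(M)\big|\leqslant N/2
\end{equation}
for every $M$, and it is stable if this inequality is always strict.

From now on, let $X$ be the moduli space of semistable parabolic bundles. It is a Fano variety of dimension $n$, and it is isomorphic in codimension one to the blow up of $\PP^n$ at the images of $p_1,\ldots,p_N$ under the Veronese embedding (see \cite{Ba91}, \cite[\S 12.5]{Mu03}). Elementary transformations at even subsets of $\{p_1,\ldots,p_N\}$ form a subgroup
$$
\big(\ZZ/2\big)^{n+2}\cong\Gamma\subseteq\mathrm{Aut}(X).
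$$
If the points are general, then $\Gamma=\mathrm{Aut}(X)$ by \cite{AFKM}.

\begin{example}
Suppose that $n$ is even and $p_i\in\CC$. By \cite{Ca15}, the variety $X$ parametrizes linear subspaces of dimension $n/2-1$ in the complete intersection
$$
\sum_{i=1}^{N}x_i^2=\sum_{i=1}^{N}p_ix_i^2=0
$$
in $\PP^{n+2}$. The group $\Gamma$ changes the signs of the coordinates (see \cite{AC17}, \cite{AFKM}).
\end{example}

\begin{example}
If $n=2$, then $X$ is a del Pezzo surface of degree $4$. All $\Gamma$-orbits have length at least $4$, so that $X$ is $\Gamma$-birationally superrigid (see \cite{DI09}, \cite{Be07}).
\end{example}

\begin{example}
If $n=3$, then $X$ is the double cover of $\PP^3$ branched over a Kummer quartic surface. Cheltsov proved in \cite{Ch22} that it is $\Gamma$-birationally superrigid.
\end{example}

As far as we know, the question whether $X$ is $\Gamma$-birationally superrigid has been open for every $n\geqslant 4$. We answer it by proving a stronger assertion, which is an equivariant form of divisorial canonicity in the sense of \cite{Pu05}. The points $p_1,\ldots,p_N$ are arbitrary.

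\begin{theorem}
\label{theorem:main}
Suppose that $n\geqslant 4$. Let $D$ be an effective $\Gamma$-invariant $\QQ$-divisor on $X$ such that $D\sim_{\QQ}-K_X$. Then the log pair $(X,D)$ is canonical.
\end{theorem}

Here a log pair is canonical if all exceptional divisors have non-negative discrepancies. Theorem~\ref{theorem:main} has the following consequences.

\begin{theorem}
\label{theorem:rigid}
Suppose that $n\geqslant 4$. Let $Y\to Y_0$ be a surjective $\Gamma$-equivariant morphism of projective varieties such that $Y$ has terminal singularities, $-K_Y$ is relatively ample, and $\dim(Y_0)<n$. Then every $\Gamma$-equivariant birational map $X\dasharrow Y$ is an isomorphism. In particular, $X$ is $G$-birationally superrigid for every finite subgroup $G\subseteq\mathrm{Aut}(X)$ that contains $\Gamma$.
\end{theorem}

\begin{corollary}
\label{corollary:Cremona}
Suppose that $n\geqslant 4$, and identify $\mathrm{Bir}(X)$ with $\mathrm{Bir}(\PP^n)$. Then
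\begin{itemize}
\item the normalizer of $\Gamma$ and all finite subgroups containing $\Gamma$ lie in $\mathrm{Aut}(X)$;
\item if the points $p_i$ are general, then $\Gamma\cong(\ZZ/2)^{n+2}$ is a maximal finite subgroup of $\mathrm{Bir}(\PP^n)$, and it coincides with its normalizer;
\item up to $\mathrm{PGL}_2(\CC)$, only finitely many sets $\{p_1,\ldots,p_N\}$ give the same conjugacy class of subgroups.
\end{itemize}
\end{corollary}

The proof of Theorem~\ref{theorem:main} has three steps. In Section~\ref{section:orbits} we show that the lengths of all $\Gamma$-orbits are divisible by $2^n$, so that equivariant torsion sheaves have even Euler characteristic. Since $h^0(X,-K_X)$ is odd, the Nadel vanishing theorem then forces every non-canonical centre to lie in a $\Gamma$-invariant anticanonical divisor. In Section~\ref{section:divisors} we find all these divisors and show that they are terminal, which leaves only centres of codimension two. In Sections~\ref{section:spectral} and~\ref{section:proof} we exclude such centres by means of two fibrations into Jacobians of hyperelliptic curves.

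Several ingredients are borrowed. The Nadel vanishing theorem is combined with lengths of orbits in \cite[Lemma~5.1]{Ch08} for zero-dimensional subschemes of del Pezzo surfaces. Divisibility results for Euler characteristics are proved in \cite{ELW15} over non-closed fields and in \cite{Ha19} for group actions. Bases of generalized theta functions that come from the adjoint bundle go back to \cite{Be91}. Our basis reflects the conformal embedding of $\mathfrak{sl}_2$ at level $4$ into $\mathfrak{sl}_3$ (cf.~\cite{BBMP}). We treat determinantal singularities by the method of \cite{Ke73}, and we use spectral curves as in \cite{BNR89} and \cite{BHK10}.

\section{Preliminaries.}
\label{section:tools}

In the rest of the paper we assume that $n\geqslant 4$, so that $N\geqslant 7$. We choose a coordinate $t$ on $\PP^1$ such that $p_i\ne\infty$ for all $i$, and we put $\OO(d)=\OO(d\cdot\infty)$. Thus a section of $\OO(d)$ has a value at each $p_i$. Its roots are counted on $\PP^1$.

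Let $R\subseteq\{1,\ldots,N\}$ be a subset of even cardinality. Let $E_R\subseteq E$ be the sheaf of sections whose value at $p_i$ lies in $\ell_i$ for every $i\in R$. Equip $E_R$ with the line $\ker(E_{R,p_i}\to E_{p_i})$ for $i\in R$, and with the line $\ell_i$ for $i\notin R$. The elementary transformation $\gamma_R\in\Gamma$ sends $E$ to $E_R\otimes\OO(|R|/2)$.

We use the following standard facts (see \cite{Ba91}, \cite[\S 12.5]{Mu03}, \cite{BHK10}, \cite{MY16}).
\begin{itemize}
\item The locus $U\subseteq X$ of stable bundles is smooth. If $N$ is odd, then $U=X$.
\item If $N$ is even, then $X\setminus U$ is finite. Its points are the bundles $M\oplus M'$ such that $S(M)$ and $S(M')$ are complementary and equality holds in \eqref{equation:stability}. Near such a point, $X$ is analytically a cone over the Segre variety $\PP^{N/2-2}\times\PP^{N/2-2}$.
\item If $N$ is even, a general small perturbation of the parabolic weights gives a small resolution $\tilde X\to X$, whose non-trivial fibres are $\PP^{N/2-2}$. The variety $\tilde X$ is a moduli space of parabolic bundles that satisfy \eqref{equation:stability} and have only scalar endomorphisms.
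\end{itemize}
Hence $X$ is Gorenstein and terminal. If $N$ is odd, we put $\tilde X=X$. In both cases $\tilde X\setminus U$ has codimension at least $3$. We put $H=-K_X$, and we use the same letter for the pull backs of $H$.

Let $\theta$ be the determinantal divisor on $U$ defined by $H^0(E(-1))\ne 0$, and let $T_i$ be the line bundle with fibres $\mathrm{Hom}(\ell_i,E_{p_i}/\ell_i)$. Non-stable bundles have codimension at least $2$ in the moduli stack. So it follows from \cite{LS97} that $\theta,T_1,\ldots,T_N$ is a basis of $\mathrm{Cl}(X)\otimes\QQ$, and
\begin{equation}
\label{equation:canonical}
H\sim 4\theta+T_1+\cdots+T_N.
\end{equation}
The transformation $\gamma_R$ sends $T_i$ to $-T_i$ for $i\in R$, and it fixes the remaining $T_i$. Thus $\Gamma$ acts faithfully, and $\mathrm{Cl}(X)^{\Gamma}\otimes\QQ=\QQ H$.

By \cite{Pa96} and \cite{LS97}, the space $H^0(X,H)$ is the space of conformal blocks for $\mathfrak{sl}_2$ of level $4$ with the adjoint representation at every point $p_i$. The Verlinde formula gives
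\begin{equation}
\label{equation:Verlinde}
h^0\big(X,H\big)=\frac{1}{3}\sum_{j=1}^{5}\frac{\sin^N(j\pi/2)}{\sin^{N-2}(j\pi/6)}=\frac{2^{N-1}+(-1)^N}{3}
\end{equation}
(cf.~\cite{Ca15}). This number is odd. It equals $\chi(X,H)$ by the Kawamata--Viehweg vanishing theorem.

We also need the following form of inversion of adjunction, which is proved in \cite{EMY03}.

\begin{theorem}
\label{theorem:adjunction}
Let $V$ be a smooth variety, let $F\subset V$ be a normal prime divisor, and let $W\subsetneq F$ be a closed subset. Then the minimal log discrepancies along $W$ satisfy $\mathrm{mld}(W;V,F)=\mathrm{mld}(W;F)$.
\end{theorem}

\section{Orbits.}
\label{section:orbits}

\begin{lemma}
\label{lemma:orbits}
The length of every $\Gamma$-orbit in $X$ is divisible by $2^n$.
\end{lemma}

\begin{proof}
Suppose that $\gamma_R$ fixes a stable bundle $E$. Then there is an isomorphism of parabolic bundles $E\to E_R\otimes\OO(|R|/2)$, which is unique up to a scalar. Both sheaves have the same generic fibre. So we obtain a homomorphism from the stabilizer of $E$ to $\mathrm{PGL}_2(\CC(t))$.

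This homomorphism is injective. Indeed, for $i\in R$ the subsheaf $E_R\subset E$ has colength $1$ at $p_i$, while multiplication by a rational function gives even colength. An elementary abelian $2$-subgroup of $\mathrm{PGL}_2(\CC(t))$ has order at most $4$, and $|\Gamma|=2^{n+2}$. This proves the assertion for orbits in $U$.

If $N$ is even, the points of $X\setminus U$ correspond to unordered partitions $S\sqcup S'$ of $\{1,\ldots,N\}$ with $|S|\equiv N/2\bmod 2$. The transformation $\gamma_R$ replaces $S$ by its symmetric difference with $R$. Hence these points form one orbit of length $2^{n+1}$.
\end{proof}

\begin{lemma}
\label{lemma:intersections}
Let $V$ be a reduced projective $\Gamma$-scheme of pure dimension $e$ that has an equivariant morphism to $X$. Let $L_1,\ldots,L_e$ be $\Gamma$-linearized line bundles on $V$. Then $2^n$ divides $L_1\cdots L_e$.
\end{lemma}

\begin{proof}
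Let $W\subseteq V$ be an irreducible subvariety. Its stabilizer is abelian, so $L_j|_W$ has a non-zero rational section that is semi-invariant under this stabilizer. Translating the divisor of this section to the other members of the orbit of $W$, we see that the intersection of $L_j$ with an invariant cycle is represented by an invariant cycle. Thus $L_1\cdots L_e$ is the degree of an invariant zero-cycle. Every orbit in $V$ maps onto an orbit in $X$, and Lemma~\ref{lemma:orbits} applies.
\end{proof}

\begin{lemma}
\label{lemma:parity}
Let $\mathcal{F}$ be a $\Gamma$-equivariant coherent sheaf on $X$ such that $\mathrm{Supp}(\mathcal{F})\ne X$. Then $\chi(X,\mathcal{F})$ is even.
\end{lemma}

\begin{proof}
Let $W$ be the support of $\mathcal{F}$ with its reduced structure. We use induction on $e=\dim(W)<n$. Filtering $\mathcal{F}$ by powers of the ideal of $W$, we may assume that $\mathcal{F}$ is an $\OO_W$-module.

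Let $\rho\colon V\to W$ be an equivariant projective resolution of the union of the $e$-dimensional components of $W$ such that $\mathcal{G}=\rho^*\mathcal{F}/\mathrm{torsion}$ is locally free. The kernel and the cokernel of $\mathcal{F}\to\rho_*\mathcal{G}$ and the higher direct images of $\mathcal{G}$ have supports of dimension less than $e$. So it is enough to show that $\chi(V,\mathcal{G})$ is even. We may assume that $\Gamma$ permutes the components of $V$ transitively.

Let $x_i$ and $y_j$ be the Chern roots of the tangent bundle of $V$ and of $\mathcal{G}$, respectively. The Riemann--Roch theorem gives
$$
2^e\chi\big(V,\mathcal{G}\big)=\int_V\Big(\sum_j\exp(2y_j)\Big)\prod_i\frac{2x_i}{1-\exp(-2x_i)}.
$$
The coefficients of this power series have odd denominators, because $2^{k+1}$ does not divide $(k+1)!$.

On the fibre product of the two flag bundles, the classes $x_i$ and $y_j$ come from linearized line bundles, and some monomial in them has degree $\pm 1$ on the fibres over $V$. Multiply the integrand by this monomial and apply Lemma~\ref{lemma:intersections}. We see that $2^n$ divides $2^e\chi(V,\mathcal{G})$.
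\end{proof}

\section{Anticanonical divisors.}
\label{section:divisors}

Let $E$ be a parabolic bundle, let $I\subseteq\{1,\ldots,N\}$, and let $I'$ be the complement of $I$. Denote by $\EE_I$ the sheaf of traceless endomorphisms $\phi$ of $E$ such that
\begin{itemize}
\item the operator $\phi(p_i)$ preserves $\ell_i$ for every $i$,
\item its eigenvalue $w_i(\phi)$ on $\ell_i$ vanishes for every $i\in I$.
\end{itemize}
Then $\EE_I$ is a vector bundle of rank $3$, and $\chi(\EE_I(d))=3d+3-N-|I|$. The trace form and Serre duality give
\begin{equation}
\label{equation:duality}
H^1\big(\EE_I(d)\big)^{\vee}\cong H^0\big(\EE_{I'}(N-2-d)\big).
\end{equation}
The tangent space to $\tilde X$ at $E$ is $H^1(\EE_{\varnothing})$, and $H^0(\EE_{\varnothing})=0$.

Scalars act trivially on $\EE_I$, so these sheaves form a vector bundle on $\tilde X\times\PP^1$. Near $p_i$, the sheaf $\EE_I$ depends only on the chain of lattices
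$$
\cdots\supset E\supset E_{\{i\}}\supset(t-p_i)E\supset\cdots,
$$
and an elementary transformation only shifts this chain. Hence $\EE_I$ is a $\Gamma$-equivariant bundle on $U\times\PP^1$. The transformation $\gamma_R$ changes the sign of $w_i$ if and only if $i\in R$.

\begin{lemma}
\label{lemma:nilpotent}
Suppose that $E$ is semistable, and $\phi\in H^0(\EE_I(d))$ is non-zero and nilpotent. Then $d\geqslant N/2$.
\end{lemma}

\begin{proof}
Put $M=\ker(\phi)$. Then $\phi$ induces a non-zero map $E/M\to M(d)$. It vanishes at $p_i$ for $i\notin S(M)$, since a non-zero nilpotent operator on $\CC^2$ preserves only one line. So $2\deg(M)+d\geqslant N-|S(M)|$. Now use \eqref{equation:stability}.
\end{proof}

\begin{lemma}
\label{lemma:bracket}
Suppose that $E$ is semistable. Let $\phi\in H^0(\EE_I(d))$ and $\psi\in H^0(\EE_{I'}(N-2-d))$ be non-zero. Then $[\phi,\psi]\ne 0$.
\end{lemma}

\begin{proof}
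The section $\mathrm{tr}(\phi\psi)$ of $\OO(N-2)$ has value $2w_i(\phi)w_i(\psi)=0$ at each $p_i$. So it is zero. If $[\phi,\psi]=0$, then $\phi$ and $\psi$ are proportional over $\CC(t)$, and therefore both are nilpotent. Lemma~\ref{lemma:nilpotent} gives $d\geqslant N/2$ and $N-2-d\geqslant N/2$, which is absurd.
\end{proof}

The derived direct image of $\EE_I(d)$ on $\tilde X$ is represented by a map of vector bundles $\alpha\colon A^0\to A^1$. Let $P(I,d)$ be the zero scheme of the induced map $\OO(-1)\to A^1$ on the bundle of lines in $A^0$. It parametrizes pairs $(E,\CC\phi)$ such that $E\in\tilde X$ and $0\ne\phi\in H^0(\EE_I(d))$.

\begin{lemma}
\label{lemma:smooth}
The scheme $P(I,d)$ is empty or smooth of pure dimension $n-1+\chi(\EE_I(d))$.
\end{lemma}

\begin{proof}
The section defining $P(I,d)$ is transverse to the zero section at $(E,\CC\phi)$ if the map
$$
H^1\big(\EE_{\varnothing}\big)\longrightarrow H^1\big(\EE_I(d)\big),\qquad u\mapsto[u,\phi],
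$$
is surjective. By \eqref{equation:duality}, its transpose is $\psi\mapsto[\phi,\psi]$. This map is injective by Lemma~\ref{lemma:bracket}.
\end{proof}

We say that $I$ is admissible if $3$ divides $N+|I|$. In this case we put
$$
d=\frac{N+|I|}{3}-1,\qquad d'=N-2-d.
$$
Then $I'$ is admissible too, and passing from $I$ to $I'$ interchanges $d$ and $d'$. We have $\chi(\EE_I(d))=0$. So $s_I=\det(\alpha)$ is a canonical section of the inverse determinant of cohomology of $\EE_I(d)$. It is not zero, because $\dim P(I,d)<n$.

The inverse determinant of cohomology of $\EE_{\varnothing}$ is $H$. Consider the exact sequences
\begin{gather*}
0\longrightarrow\EE_{\varnothing}(k-1)\longrightarrow\EE_{\varnothing}(k)\longrightarrow\mathfrak{sl}(E_{\infty})\longrightarrow 0,\\
0\longrightarrow\EE_I(d)\longrightarrow\EE_{\varnothing}(d)\xrightarrow{\ (w_i)\ }\bigoplus_{i\in I}\OO_{p_i}\longrightarrow 0.
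\end{gather*}
The determinant of $\mathfrak{sl}(E_{\infty})$ is canonically trivial. Hence $s_I\in H^0(\tilde X,H)=H^0(X,H)$, and
\begin{equation}
\label{equation:characters}
\gamma_R^*(s_I)=(-1)^{|R\cap I|}s_I.
\end{equation}
Let $F_I\subset X$ and $\tilde F_I\subset\tilde X$ be the divisors of zeros of $s_I$.

\begin{lemma}
\label{lemma:basis}
Every non-zero $\Gamma$-invariant subspace of $H^0(X,H)$ contains $s_I$ for some admissible $I$. Moreover, $F_I=F_{I'}$.
\end{lemma}

\begin{proof}
Let $\omega$ be a primitive cube root of unity. The number of admissible subsets is
$$
\frac{1}{3}\sum_{k=0}^{2}\omega^{kN}\big(1+\omega^k\big)^N=\frac{2^N+2(-1)^N}{3}=2h^0\big(X,H\big)
$$
by \eqref{equation:Verlinde}. Two subsets define the same character in \eqref{equation:characters} if and only if they are equal or complementary. So $H^0(X,H)$ is a direct sum of distinct characters of $\Gamma$, and each summand is spanned by some $s_I$.
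\end{proof}

\begin{lemma}
\label{lemma:terminal}
The divisor $\tilde F_I$ is irreducible and normal, and $P(I,d)\to\tilde F_I$ is a small resolution. In particular, $\tilde F_I$ has terminal singularities.
\end{lemma}

\begin{proof}
Let $X_r\subset\tilde X$ be the locus where $h^0(\EE_I(d))=r$. The morphism $P(I,d)\to\tilde F_I$ is an isomorphism over $X_1$, and its fibres over $X_r$ are $\PP^{r-1}$.

Write $\EE_I(d)=\OO(a_1)\oplus\OO(a_2)\oplus\OO(a_3)$. Then $a_1+a_2+a_3=-3$. If $-2\leqslant a_j\leqslant 0$ for all $j$, then $r\leqslant 1$. Hence for $r\geqslant 2$ one of the bundles $\EE_I(d-1)$ and $\EE_{I'}(d'-1)$ has a non-zero section. Both have Euler characteristic $-3$. By Lemma~\ref{lemma:smooth}, we get $\dim(X_r)\leqslant n-4$ for $r\geqslant 2$.

The tangent space to $X_r$ is annihilated by the image of the bracket
$$
H^0\big(\EE_I(d)\big)\otimes H^0\big(\EE_{I'}(d')\big)\longrightarrow H^1\big(\EE_{\varnothing}\big)^{\vee}.
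$$
By Lemma~\ref{lemma:bracket}, the projectivized kernel of this map is disjoint from the Segre variety $\PP^{r-1}\times\PP^{r-1}$. So the image has dimension at least $2r-1$, and $\dim(X_r)\leqslant n-2r+1$.

Use the first bound for $r=2$ and the second one for $r\geqslant 3$. We see that the preimage of $X_r$ in the smooth $(n-1)$-fold $P(I,d)$ has dimension at most $n-3$ for every $r\geqslant 2$.

The hypersurface $\tilde F_I$ is smooth in codimension one, so it is normal. It is connected, because it is the preimage of an ample divisor on $X$. Hence it is irreducible. Finally, a Gorenstein variety with a small resolution is terminal.
\end{proof}

\section{Spectral curves.}
\label{section:spectral}

Fix an admissible subset $I$ with $|I|\leqslant N/2$. Then $2\leqslant d\leqslant N/2-1$. Put
$$
g=d-1\geqslant 1,\qquad b=2d-|I|=n-1-g\geqslant 2.
$$
Let $P$ and $P'$ be the preimages of $U$ in $P(I,d)$ and $P(I',d')$, respectively, and put $F^{\circ}=X_1\cap U$. By Lemma~\ref{lemma:terminal}, the varieties $P$ and $P'$ are smooth and irreducible, and each of them contains $F^{\circ}$ as an open subset with complement of codimension at least $2$. The group $\Gamma$ acts on $P$. In this section we prove the following result.

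\begin{theorem}
\label{theorem:divisors}
Let $Z$ be the sum of the prime divisors in one $\Gamma$-orbit on $P$. Suppose that
$$
H\sim_{\QQ}\mu Z+\Omega,
$$
where $\mu\in\QQ$ and $\Omega$ is an effective $\QQ$-divisor on $P$. Then $\mu\leqslant 1$.
\end{theorem}

We first recall the spectral correspondence of \cite{BNR89}. Let $f$ be a non-zero section of $\OO(2e)$, and let $\rho\colon C\to\PP^1$ be the double cover $y^2=f$. The curve $C$ is reduced of arithmetic genus $e-1$. A line bundle $L$ on $C$ with $\chi(L)=2$ gives a bundle $E=\rho_*L$ of degree $0$, and multiplication by $y$ gives a traceless map $\phi\colon E\to E(e)$ with $-\det(\phi)=f$. In this way we get exactly the pairs $(E,\phi)$ with $-\det(\phi)=f$ such that $\phi$ vanishes nowhere.

Choose numbers $w_i$ such that $w_i^2=f(p_i)$. Then $E$ becomes a parabolic bundle with lines $\ell_i=\ker(\phi(p_i)-w_i)$. This construction works in families. Note that $\ell_i$ is the kernel of the evaluation $E_{p_i}\to L_{q_i}$ at the point $q_i=(p_i,-w_i)$.

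\begin{lemma}
\label{lemma:stable}
Suppose that $C$ is smooth and $e\geqslant 2$. Then the line bundles in $\mathrm{Pic}^e(C)$ that give non-stable parabolic bundles form a subset of dimension at most $e-N/2$. If $e<N/2$, then this subset is empty, and $H\equiv 4\Theta$ on $\mathrm{Pic}^e(C)$, where $\Theta$ is a theta divisor.
\end{lemma}

\begin{proof}
Suppose that $2\deg(M)+|S(M)|\geqslant N/2$ for a line subbundle $M\subset\rho_*L$. The non-zero map $\rho^*M\to L$ vanishes at $q_i$ for every $i\in S(M)$. Its remaining zeros form a divisor of degree
$$
e-2\deg(M)-\big|S(M)\big|\leqslant e-N/2.
$$
This divisor, the number $\deg(M)$ and the set $S(M)$ determine $L$, which gives the bound.

The pull back of $\theta$ is the theta divisor defined by $H^0(L\otimes\rho^*\OO(-1))\ne 0$. The pull back of $T_i$ is the difference of the restrictions of a Poincar\'e bundle to $q_i$ and to the conjugate point. So it is numerically trivial. Now use \eqref{equation:canonical}.
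\end{proof}

Let $\Pi\cong\PP^b$ be the projectivized space of sections of $\OO(2d)$ that have the form
$$
f=h\prod_{i\in I}(t-p_i),\qquad h\in H^0\big(\OO(b)\big).
$$
The $N$ hyperplanes $\Pi_i=\{h(p_i)=0\}$ are in general position. The values $f(p_i)$ for $i\in I'$ embed $\Pi$ into $\PP^{N-|I|-1}$ as a linear subspace of codimension $N-2d-1=n-2g$. Let $B$ be its preimage under the map that squares the coordinates. Then $B$ is a smooth complete intersection of quadrics, and
\begin{equation}
\label{equation:degree}
\dim(B)=b,\qquad\deg(B)=2^{n-2g}.
\end{equation}
For $i\in I$, let $B_i\subset B$ be the preimage of $\Pi_i$. It is a smooth complete intersection of positive dimension. So it is irreducible.

For $(E,\CC\phi)\in P$, the section $f=-\det(\phi)$ is non-zero by Lemma~\ref{lemma:nilpotent}, and $f(p_i)=w_i(\phi)^2$. Hence the eigenvalues $w_i(\phi)$ for $i\in I'$ define a morphism
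$$
\pi\colon P\longrightarrow B.
$$
It is equivariant, where $\Gamma$ acts on $B$ by changing signs of coordinates. The line bundle $\xi=\pi^*\OO_B(1)$ is dual to the tautological bundle with fibres $\CC\phi$.

Let $P_0\subseteq P$ be the open subset where $\phi$ vanishes nowhere. Then $\pi$ is smooth on $P_0$, because deformations of line bundles on curves are unobstructed and stability is an open condition. If $C$ is irreducible, the corresponding fibre of $\pi|_{P_0}$ is an open subset of the irreducible variety $\mathrm{Pic}^d(C)$. If $C$ is smooth, the corresponding fibre of $\pi$ is the whole of $\mathrm{Pic}^d(C)$ by Lemma~\ref{lemma:stable}.

\begin{lemma}
\label{lemma:NS}
The N\'eron--Severi group of a very general fibre of $\pi$ is $\ZZ\Theta$.
\end{lemma}

\begin{proof}
Move one root of $h$ and keep all other roots of $f$ fixed. Join the moving root to the other roots by arcs that meet only at their common end. These arcs give vanishing cycles $\delta_j$ that span $H_1(C,\QQ)$ and satisfy $\delta_j\cdot\delta_k=\pm 1$ for $j\ne k$.

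An endomorphism of a very general Jacobian in this family commutes with a subgroup of finite index of the monodromy group. By the Picard--Lefschetz formula, it commutes with all operators $x\mapsto(x\cdot\delta_j)\delta_j$. So all $\delta_j$ are its eigenvectors with the same eigenvalue, and the endomorphism is a scalar. The assertion follows, since $\Theta$ is a principal polarization.
\end{proof}

We now assume that $\mu>1$ in Theorem~\ref{theorem:divisors}, and we seek a contradiction.

\begin{lemma}
\label{lemma:vertical}
The divisor $Z$ does not dominate $B$.
\end{lemma}

\begin{proof}
Suppose that it does. Let $J$ be a very general fibre of $\pi$. Then $Z|_J\equiv z\Theta$ for a positive integer $z$. Since $\Omega|_J\equiv(4-\mu z)\Theta$ is effective, we have $z\leqslant 3$.

Let $V$ be a smooth projective equivariant compactification of $P$ on which the maps to $X$ and $B$ are morphisms, and let $\bar Z$ be the closure of $Z$ in $V$. The variety $J$ is complete and dense in the corresponding fibre of $V\to B$, so it equals this fibre. By \eqref{equation:degree}, we get
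$$
\bar Z^g\cdot\xi^b=2^{n-2g}z^gg!.
$$
Both $\OO_V(\bar Z)$ and $\xi$ are linearized. So $2^{2g}$ divides $z^gg!$ by Lemma~\ref{lemma:intersections}. This is impossible, because $4$ does not divide $z$, and $2^g$ does not divide $g!$.
\end{proof}

\begin{lemma}
\label{lemma:fibres}
Every fibre of $\pi$ has dimension at most $g$. For every prime divisor $\Delta\subset B$, the divisor $\pi^*\Delta$ is reduced, and its components lie in one $\Gamma$-orbit.
\end{lemma}

\begin{proof}
A fibre of $\pi$ consists of stable parabolic bundles with a map $\phi$ that has given $f$ and $w_i$. Write $\phi=a\phi_0$, where $a\in H^0(\OO(k))$ and $\phi_0$ vanishes nowhere. Since $a^2$ divides $f$, there are finitely many possibilities for $a$ up to a scalar. Let $m\leqslant k$ be the number of points $p_i$ such that $a(p_i)=0$. The lines $\ell_i$ at the other marked points are determined by $\phi$ and $w_i$.

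We claim that the part of the fibre with given $a$ has dimension at most
\begin{equation}
\label{equation:strata}
g-k+m\leqslant g.
\end{equation}
Indeed, $(E,\phi_0)$ corresponds to a line bundle on the curve $y^2=f/a^2$. If $k<d$, this curve is connected of arithmetic genus $g-k$, and the claim follows. If $k=d$, it is a disjoint union of two lines. Then there are countably many pairs $(E,\phi_0)$. Each of them has automorphism group $\CC^*$ modulo scalars, and this group acts freely on the stable choices of lines. This gives the bound $m-1=g-k+m$.

Now take a general point of $\Delta$. The sections $f\in\Pi$ with at most $2d-2$ distinct roots form a subset of codimension at least $2$. The same holds for those with a multiple root at some $p_i$ with $i\in I'$. So our $f$ has at most one multiple root, which is then a double root. This root is a marked point $p_i$ only if $i\in I$ and $\Delta=B_i$.

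Since $d\geqslant 2$, the section $f$ is not a square, and $C$ is irreducible. Therefore at most one component of $\pi^*\Delta$ meets $P_0$, and such a component has multiplicity one.

Let $\Delta'$ be a component of $\pi^*\Delta$ that is disjoint from $P_0$. It dominates $\Delta$ with fibres of dimension $g$. By \eqref{equation:strata}, we have $k=m=1$ at its general point. Thus $\Delta=B_i$ and $a=t-p_i$ for some $i\in I$. Moreover, $\ell_i$ is not an eigenline of $\phi_0(p_i)$ at this point, since otherwise the fibres would have dimension at most $g-1$.

So $\phi_0$ does not preserve the lattice $E_{\{i\}}$. This means that $\phi$ does not vanish at $p_i$ as an endomorphism of this lattice. Take any $j\ne i$ and apply $\gamma_{\{i,j\}}$. The new map $\phi$ vanishes nowhere, because $f$ has no other multiple roots. Hence $\gamma_{\{i,j\}}(\Delta')$ meets $P_0$. Since $\pi^*B_i$ is $\Gamma$-invariant, both assertions about $\pi^*\Delta$ follow.
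\end{proof}

\begin{lemma}
\label{lemma:class}
One has $Z\sim_{\QQ}x\xi$ for some $x\geqslant 1$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lemma:vertical} and \ref{lemma:fibres}, we have $Z=\pi^*Z_B$, where $Z_B$ is the sum of the prime divisors in one $\Gamma$-orbit on $B$. If $I=\varnothing$, then $b=2d\geqslant 4$. In this case $\OO_B(1)$ generates $\mathrm{Pic}(B)$ by the Lefschetz theorem, and we are done.

If $I\ne\varnothing$, then $\Gamma$ induces all sign changes on $B$, so that $B/\Gamma=\Pi$. The ramification indices of $B\to\Pi$ along divisors are at most $2$. Hence $Z_B$ or $2Z_B$ is the pull back of a hypersurface in $\Pi$. It remains to note that $\OO_{\Pi}(1)$ pulls back to $\OO_B(2)$.
\end{proof}

So far we have used only the subset $I$. Its complement gives the curve that we need.

\begin{lemma}
\label{lemma:curve}
There is a complete irreducible curve $\Sigma\subset F^{\circ}$ such that $\Sigma\not\subseteq\mathrm{Supp}(\Omega)$ and $\xi\cdot\Sigma=H\cdot\Sigma$.
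\end{lemma}

\begin{proof}
Let $\xi'$ be the dual of the tautological line bundle on $P'$. On $F^{\circ}$, the kernel of $\alpha$ is dual to $\xi$, and its cokernel is $\xi'$ by \eqref{equation:duality}. So $H\sim\xi+\xi'$ on $F^{\circ}$.

Apply the spectral construction with $e=d'\geqslant 2$. Take a section $f'$ of $\OO(2d')$ that has simple roots and vanishes at $p_i$ for $i\in I'$, choose square roots of the values $f'(p_i)$, and take $L\in\mathrm{Pic}^{d'}(C')$, where $C'$ is the curve $y^2=f'$. Such $f'$ exist, since $2d'-|I'|=g$. These data depend on
$$
\big(2d'+1-|I'|\big)+\big(d'-1\big)=n
$$
parameters. By Lemma~\ref{lemma:stable}, the non-stable locus has codimension at least $N/2-1>2$ in every $\mathrm{Pic}^{d'}(C')$.

The stable data inject into the variety of pairs $(E,\psi)$ such that $E\in U$ and $0\ne\psi\in H^0(\EE_{I'}(d'))$. This variety is a $\CC^*$-bundle over $P'$, so it is irreducible of dimension $n$. Hence the stable data dominate $P'$, and those that do not map to $F^{\circ}$ have codimension at least $2$.

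It follows that a general complete intersection curve in a general $\mathrm{Pic}^{d'}(C')$ maps to $F^{\circ}$, and its image $\Sigma$ is not contained in $\mathrm{Supp}(\Omega)$. If $d'=2$, we take $\mathrm{Pic}^{d'}(C')$ itself. The image is a curve, because $f'$ and a point of $F^{\circ}$ determine $\psi$ up to a sign. Multiplication by $y$ on a Poincar\'e bundle trivializes the pull back of the tautological line bundle of $P'$. Thus $\xi'\cdot\Sigma=0$.
\end{proof}

Since $H$ is ample on $X$, Lemmas~\ref{lemma:class} and \ref{lemma:curve} give
$$
0\leqslant\Omega\cdot\Sigma=\big(1-\mu x\big)H\cdot\Sigma<0.
$$
This contradiction proves Theorem~\ref{theorem:divisors}.

\section{Canonical singularities.}
\label{section:proof}

Here we prove Theorem~\ref{theorem:main}. Suppose that $(X,D)$ is not canonical. Then there is an exceptional prime divisor $\Xi$ over $X$ such that
$$
\mathrm{ord}_{\Xi}(D)>a,
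$$
where $a$ is the discrepancy of $\Xi$ with respect to $K_X$. The number $a$ is a positive integer, because $X$ is Gorenstein and terminal.

\begin{lemma}
\label{lemma:Nadel}
There is an admissible subset $I$ such that $|I|\leqslant N/2$ and $\mathrm{ord}_{\Xi}(F_I)\geqslant a$.
\end{lemma}

\begin{proof}
Choose a rational number $c<2$ such that $c\cdot\mathrm{ord}_{\Xi}(D)>2a$. Let $\mathcal{J}$ be the multiplier ideal sheaf of $cD$. It is $\Gamma$-invariant, and every local section $s$ of $\mathcal{J}$ satisfies
$$
\mathrm{ord}_{\Xi}(s)\geqslant\big\lfloor c\cdot\mathrm{ord}_{\Xi}(D)\big\rfloor-a\geqslant a.
$$
The divisor $H-(K_X+cD)\sim_{\QQ}(2-c)H$ is ample. So $\mathcal{J}(H)$ has no higher cohomology by the Nadel vanishing theorem (see \cite[\S 9.4]{La04}). Hence
$$
h^0\big(X,\mathcal{J}(H)\big)=\chi\big(X,H\big)-\chi\big(X,(\OO_X/\mathcal{J})(H)\big).
$$
This number is odd by \eqref{equation:Verlinde} and Lemma~\ref{lemma:parity}. In particular, it is not zero, and Lemma~\ref{lemma:basis} applies.
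\end{proof}

Let $W$ be the centre of $\Xi$ on $\tilde X$. Then $W\subsetneq\tilde F_I$, because $a\geqslant 1$ and $\tilde X\to X$ is small.

\begin{lemma}
\label{lemma:codimension}
The subvariety $W$ is a divisor in $\tilde F_I$.
\end{lemma}

\begin{proof}
Otherwise every divisor over $\tilde F_I$ with centre in $W$ is exceptional. Then $\mathrm{mld}(W;\tilde F_I)>1$ by Lemma~\ref{lemma:terminal}. On the other hand, Lemma~\ref{lemma:Nadel} gives
$$
\mathrm{mld}\big(W;\tilde X,\tilde F_I\big)\leqslant a+1-\mathrm{ord}_{\Xi}(F_I)\leqslant 1,
$$
which contradicts Theorem~\ref{theorem:adjunction}.
\end{proof}

Thus the generic point of $W$ lies in $F^{\circ}$, where both $X$ and $F_I$ are smooth. The log pair $(X,D)$ is not canonical at this point, so that $\mathrm{mult}_W(D)>1$.

Write $D=\epsilon F_I+D'$, where $\epsilon\geqslant 0$ and $F_I\not\subseteq\mathrm{Supp}(D')$. Since $D'\sim_{\QQ}(1-\epsilon)H$ is effective, we have $\epsilon\leqslant 1$. If $\epsilon=1$, then $D=F_I$ has multiplicity $1$ along $W$. So $\epsilon<1$, and
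$$
\mu=\frac{\mathrm{mult}_W(D')}{1-\epsilon}=\frac{\mathrm{mult}_W(D)-\epsilon}{1-\epsilon}>1.
$$
Let $Z$ be the sum of the prime divisors on $P$ in the $\Gamma$-orbit defined by $W$. The pull back of the invariant divisor $D'/(1-\epsilon)$ to $P$ equals $\mu Z+\Omega$ with $\Omega$ effective, and it is $\QQ$-linearly equivalent to $H$. This contradicts Theorem~\ref{theorem:divisors}. Theorem~\ref{theorem:main} is proved.

\section{Cremona groups.}
\label{section:Cremona}

The remaining arguments are of Noether--Fano type.

\begin{proof}[Proof of Theorem~\ref{theorem:rigid}]
Let $\sigma\colon V\to X$ and $\tau\colon V\to Y$ be an equivariant resolution of the given map. Let $\Xi_j$ be the $\sigma$-exceptional divisors, and let $a_j$ be their discrepancies.

Let $A$ be an effective $\Gamma$-invariant $\QQ$-Cartier $\QQ$-divisor on $Y$ such that $D=\sigma_*\tau^*A$ is not zero. Then $D\sim_{\QQ}mH$ for some $m>0$, and
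$$
K_V+\frac{1}{m}\tau^*A\sim_{\QQ}\sum_j\Big(a_j-\frac{\mathrm{ord}_{\Xi_j}(D)}{m}+\frac{\mathrm{ord}_{\Xi_j}(A)}{m}\Big)\Xi_j.
$$
We have $a_j\geqslant\mathrm{ord}_{\Xi_j}(D)/m$ by Theorem~\ref{theorem:main}. So $K_Y+A/m$ is $\QQ$-linearly equivalent to an effective divisor. This divisor is non-zero if some component of $A$ is contracted by $Y\dasharrow X$.

If $\dim(Y_0)>0$, let $A$ be the pull back of the sum of the $\Gamma$-translates of a general very ample divisor on $Y_0$. Then $K_Y+A/m$ is negative on all curves in the fibres of $Y\to Y_0$. These curves cover $Y$, which gives a contradiction. Hence $Y$ is a Fano variety.

Now choose $A\sim_{\QQ}-K_Y$ whose support contains all divisors contracted by $Y\dasharrow X$ and at least one other divisor. We get $m\leqslant 1$, and the inequality is strict if $Y\dasharrow X$ contracts a divisor. On the other hand, we have
$$
(m-1)H\sim_{\QQ}\sigma_*\big(K_V-\tau^*K_Y\big).
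$$
Since $Y$ is terminal, this gives $m\geqslant 1$, and the inequality is strict if $X\dasharrow Y$ contracts a divisor. So the map is an isomorphism in codimension one. It identifies the anticanonical rings of $X$ and $Y$. Hence it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:Cremona}]
A birational self-map of $X$ that normalizes $\Gamma$ becomes equivariant after we twist the action on the target by an automorphism of $\Gamma$. So it is biregular by Theorem~\ref{theorem:rigid}.

Let $G\subset\mathrm{Bir}(X)$ be a finite subgroup containing $\Gamma$. Regularize its action and run the $G$-equivariant Minimal Model Program (see \cite{BCHM}). We get a $G$-equivariant birational map from $X$ to a $G$-Mori fibre space. This map is an isomorphism by Theorem~\ref{theorem:rigid}. Thus $G\subseteq\mathrm{Aut}(X)$. This proves the first assertion. The second one follows, because $\mathrm{Aut}(X)=\Gamma$ for general points by \cite{AFKM}.

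Suppose that another set of $N$ points gives a conjugate subgroup. By Theorem~\ref{theorem:rigid}, its moduli space is isomorphic to $X$. So we get a birational contraction $X\dasharrow\PP^n$ that sends its exceptional divisors to the Veronese images of these points. There is a unique rational normal curve through these $n+3$ images. Hence the contraction determines the set up to $\mathrm{PGL}_2(\CC)$. But $\tilde X$ is a Mori dream space by \cite{BCHM}, so it has only finitely many birational contractions.
\end{proof}

\end{document}
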